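\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{Singular sets of linkage spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M_d(\ell)$ be the moduli space of closed polygons in $\R^d$ with side lengths $\ell\in\R^n$. Sch\"utz proved by means of intersection homology that for generic, $d$-regular $\ell$ the homeomorphism type of this space determines the chamber of $\ell$ up to permutation.

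We give a short elementary proof. Passing repeatedly to the set of non-manifold points leads from $\M_d(\ell)$ to the space of planar polygons, whose mod~$2$ cohomology determines the chamber. The argument applies to all $d\geq 4$, and for $n\geq d+2$ it does not need $d$-regularity.
\end{abstract}
\maketitle

\section{Introduction}

How much does the space of shapes of a closed linkage remember about the lengths of the links? For a \emph{length vector} $\ell=(\ell_1,\ldots,\ell_n)\in\R^n_{>0}$ and $d\geq 2$, put
\[
 E_d(\ell)=\Bigl\{(x_1,\ldots,x_n)\in (S^{d-1})^n\Bigm|\sum_{i=1}^n\ell_ix_i=0\Bigr\},
\]
and form the orbit spaces
\[
 \M_d(\ell)=E_d(\ell)/\SO(d),\qquad \N_d(\ell)=E_d(\ell)/\OO(d).
\]
The vector $\ell$ is \emph{generic} if none of the sums $\pm\ell_1\pm\cdots\pm\ell_n$ vanishes, and the components of the set of generic vectors are the \emph{chambers}. One hopes to recover the chamber of $\ell$, up to a permutation of the coordinates, from $\M_d(\ell)$.

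For $d=2$ Walker conjectured that the cohomology ring suffices for this. The conjecture was settled by Farber, Hausmann and Sch\"utz \cite{FHS} and Sch\"utz \cite{Siso}. The paper \cite{FHS} also treats $\M_3(\ell)$ and $\N_2(\ell)$ for $n\neq 4$, and Farber and Fromm \cite{FF} treat the manifolds $E_d(\ell)$.

For $d\geq 4$ the space $\M_d(\ell)$ has singularities in general. Sch\"utz recovered the chamber from a ring built out of intersection homology groups, first for even $d$ in \cite{Seven} and then for odd $d$ in \cite{Sodd}. Both papers require $\ell$ to be $d$-regular, a condition recalled in Section~\ref{sec_linkage}. We give an elementary proof of the following stronger statement.

\begin{theorem}\label{main_theorem}
Let $n\geq d\geq 4$ and let $\ell,\ell'\in\R^n$ be generic length vectors. If $n\leq d+1$, assume also that both are $d$-regular. If there is a homeomorphism $\M_d(\ell)\to\M_d(\ell')$, then some permutation of the coordinates takes $\ell$ into the chamber of $\ell'$.
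\end{theorem}

This contains \cite[Thm.~1.1]{Seven}. The bound $n\geq d$ is left implicit there, but it cannot be omitted, see Remark~\ref{rem_range}. Theorem~\ref{main_theorem} also answers the question, raised at the end of \cite{Seven} for $d=4$ and in the introduction of \cite{Sodd} in general, whether $d$-regularity is needed when $n\geq d+2$.

The idea is to make use of the singularities. For $n\geq d+2$, the set of points at which $\M_d(\ell)$ is not a topological manifold is $\N_{d-2}(\ell)$. The corresponding subset of $\N_{d-2}(\ell)$ is $\N_{d-3}(\ell)$, and so on until we reach $\N_2(\ell)$. Every homeomorphism $\M_d(\ell)\to\M_d(\ell')$ therefore restricts to a homeomorphism $\N_2(\ell)\to\N_2(\ell')$. This reduction, carried out in Section~\ref{sec_singular}, is the new step. The filtration and the local models behind it are known: they appear in \cite[\S 3]{Seven}, and Foth and Lozano \cite[\S 2]{FL} had obtained them for $d=5$ by using slices.

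After the reduction one could finish by quoting \cite[Thm.~2]{FHS}. We prove the planar statement instead, in Sections~\ref{sec_morse} and~\ref{sec_ring}. The plan is that of \cite{FHS}: one singles out a class $w$ in the cohomology of $\N_2(\ell)$ and divides by it to get an exterior face ring. In \cite{FHS} this rests on the calculation of the cohomology ring by Hausmann and Knutson \cite{HK} and on Gubeladze's isomorphism theorem \cite{Gu}. We replace the former by a dimension count and the latter by the Bruhat decomposition. The whole proof thus uses only textbook results.

Homology and cohomology have coefficients in $\F$ throughout, and $\dim H^\ast$ is the sum of the dimensions in all degrees.

\section{Linkage spaces and length vectors}\label{sec_linkage}

From now on all length vectors are generic. We write $[n]=\{1,\ldots,n\}$.

\begin{definition}
A subset $L\subset[n]$ is \emph{long} if $\sum_{i\in L}\ell_i>\sum_{i\notin L}\ell_i$, and \emph{short} otherwise. The vector $\ell$ is \emph{ordered} if $\ell_1\leq\cdots\leq\ell_n$. It is \emph{$d$-regular} if some index belongs to every long subset with $d-1$ elements.
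\end{definition}

Exactly one of two complementary subsets is long. So there are $2^{n-1}$ long subsets, and those containing $n$ determine the rest. The length vectors with prescribed long subsets form a convex set. Hence \emph{the long subsets containing $n$ determine the chamber}.

Regularity enters only through the next lemma.

\begin{lemma}\label{lem_small}
Let $n\in\{d,d+1\}$. The chamber of an ordered, $d$-regular $\ell\in\R^n$ is determined by whether or not $\M_d(\ell)$ is empty.
\end{lemma}

\begin{proof}
The $(d-1)$-element subsets of $\{n-d+1,\ldots,n\}$ have no common element, so they are not all long. The one with the smallest sum, $\{n-d+1,\ldots,n-1\}$, is therefore short. Its complement lies in $\{1,n\}$, so $\{1,n\}$ is long, and so is every set properly containing $\{n\}$. Finally, by the polygon inequality, $\{n\}$ is long exactly when $\M_d(\ell)=\emptyset$.
\end{proof}

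Let $k\geq 2$. The \emph{rank} of $x\in E_k(\ell)$, or of its orbit $[x]$, is the dimension of the span of $x_1,\ldots,x_n$. It is at least $2$ because $\ell$ is generic. The differential at $x$ of the map $(S^{k-1})^n\to\R^k$, $y\mapsto\sum\ell_iy_i$, therefore has image $x_1^\perp+\cdots+x_n^\perp=\R^k$. So $E_k(\ell)$ is a closed smooth manifold, with
\begin{equation}\label{eq_tangent}
 T_xE_k(\ell)=\Bigl\{v\in(\R^k)^n\Bigm| v_i\perp x_i\text{ for all }i,\ \sum\ell_iv_i=0\Bigr\}.
\end{equation}
As $\OO(2)$ acts freely on $E_2(\ell)$, both $\M_2(\ell)$ and $\N_2(\ell)$ are closed manifolds of dimension $n-3$.

For $2\leq r<k$, the inclusion $\R^r\subset\R^k$ induces maps from $\N_r(\ell)$ to $\N_k(\ell)$ and to $\M_k(\ell)$, since each element of $\OO(r)$ extends to one of $\SO(k)$. These maps are injective, because the scalar products $\langle x_i,x_j\rangle$ determine the $\OO(r)$-orbit of $x$. By compactness they are embeddings. We use them to identify $\N_r(\ell)$ with the set of points of rank at most $r$ in either space.

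\section{The singular set of a linkage space}\label{sec_singular}

For a space $X$, let $\Sing X$ be the set of points that have no open neighborhood homeomorphic to a Euclidean space. It is closed, and a homeomorphism $X\to Y$ restricts to a homeomorphism $\Sing X\to\Sing Y$.

Recall the slice theorem \cite[Ch.~VI, \S 2]{Br}. Suppose that a compact Lie group $G$ acts smoothly on a manifold $E$, that $x\in E$ has stabilizer $H$, and put $S=T_xE/T_x(Gx)$. Then an invariant open neighborhood of $x$ is equivariantly diffeomorphic to $G\times_HS$, with $x$ corresponding to $[1,0]$. In particular, $[x]\in E/G$ has an open neighborhood homeomorphic to $S/H$.

\begin{lemma}\label{lem_slice}
Let $G(k)$ stand for either $\SO(k)$ or $\OO(k)$.
\begin{enumerate}
\item A point of rank $r$ in $E_k(\ell)/G(k)$ has an open neighborhood homeomorphic to
\[
 \R^a\times\bigl((\R^{k-r})^{n-1-r}/G(k-r)\bigr)
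\]
for some $a\geq0$. The action is diagonal, and the point corresponds to the origin.
\item For $2\leq m\leq n-1$, the points of rank $m$ are dense in $\N_m(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a representative $x$ that spans the first summand of $\R^k=\R^r\oplus\R^{k-r}$. Its stabilizer is $H=G(k-r)$. Let $\ell^\perp\subset\R^n$ be the hyperplane orthogonal to $\ell$. By (\ref{eq_tangent}),
\[
 T_xE_k(\ell)=T_xE_r(\ell)\oplus(\ell^\perp\otimes\R^{k-r}),
\]
where $H$ acts only on the factor $\R^{k-r}$. The tangent space of the orbit consists of the vectors $(Ax_1,\ldots,Ax_n)$ with $A$ skew-symmetric. The restriction $A|_{\R^r}$ is the sum of an arbitrary skew-symmetric map $\R^r\to\R^r$ and an arbitrary linear map $\R^r\to\R^{k-r}$. So this tangent space is the direct sum of a subspace of $T_xE_r(\ell)$ and $R\otimes\R^{k-r}$, where $R\subset\ell^\perp$ is the $r$-dimensional row space of the matrix with columns $x_1,\ldots,x_n$. Thus
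\[
 S\cong\R^a\oplus\bigl((\ell^\perp/R)\otimes\R^{k-r}\bigr)\cong\R^a\oplus(\R^{k-r})^{n-1-r}
\]
with trivial action on $\R^a$, which proves (1).

If $r\leq n-2$, take $k=r+1$ and the group $\OO(r+1)$. Then $H=\OO(1)$ acts on $S$ non-trivially. Hence $x$ is a limit of points of $E_{r+1}(\ell)$ with trivial stabilizer, and these have rank $r+1$. Repeating this step gives (2).
\end{proof}

\begin{proposition}\label{prop_singular}
Let $d\geq4$ and $n\geq d+2$. Then
\[
 \Sing\M_d(\ell)=\N_{d-2}(\ell)\qquad\text{and}\qquad\Sing\N_k(\ell)=\N_{k-1}(\ell)\quad\text{for }3\leq k\leq d-2.
\]
Consequently, for $\ell,\ell'\in\R^n$, every homeomorphism $\M_d(\ell)\to\M_d(\ell')$ maps $\N_2(\ell)$ onto $\N_2(\ell')$.
\end{proposition}

\begin{proof}
At points of rank at least $d-1$ in $\M_d(\ell)$, and at points of rank $k$ in $\N_k(\ell)$, the group in Lemma~\ref{lem_slice}(1) is trivial. These points are therefore not singular.

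At a point of rank $d-2$ in $\M_d(\ell)$, the second factor of the neighborhood is $\C^{n-d+1}/S^1$, the open cone on $P=\C P^{n-d}$. At a point of rank $k-1$ in $\N_k(\ell)$ it is $\R^{n-k}/\{\pm1\}$, the open cone on $P=\R P^{n-k-1}$. In both cases the local homology at the point is $\tilde H_{\ast-a-1}(P)$. Its total dimension is $n-d$ or $n-k-1$ respectively, hence at least $2$. The local homology of a Euclidean space has total dimension $1$, so these points are singular.

By Lemma~\ref{lem_slice}(2) they are dense in $\N_{d-2}(\ell)$ and $\N_{k-1}(\ell)$ respectively. As singular sets are closed, both equalities follow. The last statement holds because $\N_2(\ell)$ is obtained from $\M_d(\ell)$ by applying $\Sing$ exactly $d-3$ times.
\end{proof}

\section{A Morse function on the torus}\label{sec_morse}

Let $\ell$ be ordered, and identify $\R^2$ with $\C$. Then $M=\M_2(\ell)$ is a submanifold of the $(n-1)$-torus $W=(S^1)^n/\SO(2)$. Write $j\colon M\to W$ for the inclusion. The two lemmas of this section are versions of results in \cite{FS} and \cite{FHS}. We derive them from a height function, for which no index calculation is needed.

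For a non-empty set $L\subset[n]$, let $W_L\subset W$ be the subtorus on which the coordinates $z_i$ with $i\in L$ are all equal.

\begin{lemma}\label{lem_morse}
The $2^{n-1}$ tori $W_L$ with $L$ long lie in $W-M$, and their classes form a basis of $H_\ast(W-M)$.
\end{lemma}

\begin{proof}
For $z\in(S^1)^n$ put $s(z)=\sum\ell_iz_i$, and let $U=\{z\mid\operatorname{Re}s(z)>0\}$. The map $z\mapsto([z],\arg s(z))$ is a homeomorphism $U\to(W-M)\times(-\pi/2,\pi/2)$. So the projection $U\to W-M$ is a homotopy equivalence.

In angle coordinates $-\operatorname{Re}s=-\sum\ell_i\cos\theta_i$. This is a Morse function with critical set $\{\pm1\}^n$, and $0$ is a regular value. A critical point $z$ lies in $U$ exactly when $\{i\mid z_i=1\}$ is long. The Morse inequalities give $\dim H_\ast(U)\leq2^{n-1}$.

If $L$ is long, the coordinate torus $T_L=\{z\mid z_i=1\text{ for }i\in L\}$ lies in $U$. The classes of these $2^{n-1}$ tori are linearly independent even in $H_\ast((S^1)^n)$, so they form a basis of $H_\ast(U)$. Finally, $T_L$ projects homeomorphically onto $W_L$.
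\end{proof}

Let $X_i\in H^1(W)$ be the pullback of the generator of $H^1(S^1)$ under $[z]\mapsto z_i/z_n$. Then $X_n=0$, and $H^\ast(W)$ is the exterior algebra $\Lambda$ over $\F$ on $X_1,\ldots,X_{n-1}$. For $J\subset[n-1]$ put $X_J=\prod_{i\in J}X_i$, and define the ideal
\[
 I(\ell)=\operatorname{span}\{X_J\mid J\subset[n-1],\ J\cup\{n\}\text{ is long}\}\subset\Lambda.
\]

\begin{lemma}\label{lem_kernel}
The kernel of $j^\ast\colon\Lambda\to H^\ast(M)$ is $I(\ell)$, and $\dim H^\ast(M)=2\dim\im j^\ast$.
\end{lemma}

\begin{proof}
Poincar\'e--Lefschetz duality identifies the map $\psi\colon H^\ast(W,M)\to H^\ast(W)$ with $H_{n-1-\ast}(W-M)\to H_{n-1-\ast}(W)$. By Lemma~\ref{lem_morse}, the source and target of $\psi$ both have dimension $2^{n-1}$, so its kernel and cokernel have equal dimension. The exact sequence of the pair gives
\[
 \dim H^\ast(M)=\dim\ker\psi+\dim\coker\psi=2\dim\im j^\ast.
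\]
Moreover, $\ker j^\ast=\im\psi$ is spanned by the Poincar\'e duals of the $W_L$ with $L$ long. Put $m=\max L$. The torus $W_L$ is a fiber of the submersion $[z]\mapsto(z_i/z_m)_{i\in L-\{m\}}$, so its dual is
\[
 \prod_{i\in L-\{m\}}(X_i+X_m).
\]
If $m=n$, this is $X_{L-\{n\}}$, and these monomials span $I(\ell)$. If $m<n$, it equals $\sum_{i\in L}X_{L-\{i\}}$, since $X_m^2=0$. Each term of this sum lies in $I(\ell)$, because $L$ stays long when $i$ is replaced by $n$.
\end{proof}

\section{Recovering the chamber}\label{sec_ring}

We keep the notation of Section~\ref{sec_morse}. Put $N=\N_2(\ell)$, and consider the plane bundle $\gamma=E_2(\ell)\times_{\OO(2)}\R^2$ over $N$. Its orientation cover is the natural double cover $p\colon M\to N$. Let $w=w_1(\gamma)$ be its first Stiefel--Whitney class. The next proposition, whose content is due to \cite{HK} and \cite{FHS}, shows that the exterior face ring $\Lambda/I(\ell)$ is a topological invariant of $N$.

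\begin{proposition}\label{prop_ring}
Let $n\geq5$ and let $\ell\in\R^n$ be ordered.
\begin{enumerate}
\item The graded rings $H^\ast(N)/(w)$ and $\Lambda/I(\ell)$ are isomorphic.
\item The class $w$ is the only element of $H^1(N)$ with $v^2=wv$ for all $v\in H^1(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in E_2(\ell)$ and $i<n$, exactly one reflection in $\OO(2)$ takes $x_n$ to $x_i$, namely $z\mapsto x_ix_n\bar z$. The axes of these reflections form a line subbundle $\lambda_i\subset\gamma$. Put $V_i=w_1(\lambda_i)$. Since $\gamma=\lambda_i\oplus\lambda_i^\perp$ has the nowhere vanishing section $x_n$, we get
\begin{equation}\label{eq_square}
 V_i(V_i+w)=w_2(\gamma)=0.
\end{equation}
On $M$ we can normalize $x_n=1$, and the axis is then $\R\sqrt{x_i}$. So $p^\ast\lambda_i$ is the pullback of the M\"obius bundle under $x_i\colon M\to S^1$, which means that $p^\ast V_i=j^\ast X_i$. In particular $\im j^\ast\subset\im p^\ast$.

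Now consider the Gysin sequence
\[
 \cdots\longrightarrow H^{q-1}(N)\stackrel{w}{\longrightarrow}H^q(N)\stackrel{p^\ast}{\longrightarrow}H^q(M)\longrightarrow H^q(N)\stackrel{w}{\longrightarrow}H^{q+1}(N)\longrightarrow\cdots.
\]
Multiplication by $w$ is an endomorphism of the finite-dimensional space $H^\ast(N)$, so its kernel and cokernel have equal dimension. Hence $\dim H^\ast(M)=2\dim\im p^\ast$. Comparing with Lemma~\ref{lem_kernel}, we find
\[
 H^\ast(N)/(w)\cong\im p^\ast=\im j^\ast\cong\Lambda/I(\ell).
\]
This proves (1).

The isomorphism takes $V_i$ to $X_i$. By induction on the degree, $w,V_1,\ldots,V_{n-1}$ therefore generate the ring $H^\ast(N)$. Both sides of the equation $v^2=wv$ are additive in $v$. It holds for $v=w$, and for $v=V_i$ by (\ref{eq_square}), so it holds on all of $H^1(N)$.

If $\tilde w$ has the same property, then $w+\tilde w$ annihilates $H^1(N)$. Since the ring is generated in degree one and $n-4\geq1$, it also annihilates $H^{n-4}(N)$. Poincar\'e duality for the closed $(n-3)$-manifold $N$ gives $\tilde w=w$.
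\end{proof}

It remains to read off the long subsets from $\Lambda/I(\ell)$. This is easy because $I(\ell)$ is invariant under triangular changes of variables. Ideals of this kind, called Borel-fixed, are familiar from algebraic shifting \cite{Ka}.

\begin{lemma}\label{lem_bruhat}
Let $\ell,\ell'\in\R^n$ be ordered. If the graded rings $\Lambda/I(\ell)$ and $\Lambda/I(\ell')$ are isomorphic, then some permutation of the coordinates takes $\ell$ into the chamber of $\ell'$.
\end{lemma}

\begin{proof}
In degree one we are given an isomorphism between two quotients of the vector space $\Lambda^1$. Lift it to an element $g\in\GL(\Lambda^1)$. This group acts on the exterior algebra $\Lambda$ by ring automorphisms. Since $\Lambda^1$ generates $\Lambda$, the automorphism $g$ lifts the given isomorphism in every degree. Hence $gI(\ell)=I(\ell')$.

Let $B\subset\GL(\Lambda^1)$ be the triangular subgroup consisting of all $b$ such that $bX_i\in\operatorname{span}\{X_i,\ldots,X_{n-1}\}$ for every $i$. For $b\in B$, the element $bX_J$ is a sum of monomials $X_{f(J)}$, where $f\colon J\to[n-1]$ is injective and $f(i)\geq i$ for all $i\in J$. As $\ell$ is ordered, $f(J)\cup\{n\}$ is long whenever $J\cup\{n\}$ is. So $B$ preserves $I(\ell)$, and likewise $I(\ell')$.

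By the Bruhat decomposition, that is, by Gaussian elimination, we can write $g=b_1\sigma b_2$, where $b_1,b_2\in B$ and $\sigma$ permutes $X_1,\ldots,X_{n-1}$. Then
\[
 \sigma I(\ell)=b_1^{-1}g\,b_2^{-1}I(\ell)=I(\ell').
\]
Regarding $\sigma$ as a permutation of $[n-1]$, we see that $J\cup\{n\}$ is long for $\ell$ exactly when $\sigma(J)\cup\{n\}$ is long for $\ell'$. These subsets determine the chamber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Reordering the links does not affect the homeomorphism type of $\M_d(\ell)$, so we take $\ell$ and $\ell'$ to be ordered. For $n\leq d+1$ the result is Lemma~\ref{lem_small}.

Let $n\geq d+2$. By Proposition~\ref{prop_singular}, the given homeomorphism restricts to a homeomorphism $\N_2(\ell)\to\N_2(\ell')$. The induced isomorphism of cohomology rings matches the two classes $w$, by Proposition~\ref{prop_ring}(2). So $\Lambda/I(\ell)\cong\Lambda/I(\ell')$ by Proposition~\ref{prop_ring}(1), and Lemma~\ref{lem_bruhat} completes the proof.
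\end{proof}

\begin{remark}\label{rem_range}
The restrictions on $n$ in Theorem~\ref{main_theorem} are necessary. By work of Schoenberg \cite{Sb}, see also \cite[\S 1]{Sodd}, a non-empty $\M_d(\ell)$ is a sphere for $n=d+1$ and a disc for $n\leq d$, in both cases of dimension $n(n-3)/2$. For $n\geq4$ and small $\varepsilon>0$, the vectors $(1,\ldots,1,n-2)$ and $(\varepsilon,\ldots,\varepsilon,1,1,1)$ both have non-empty moduli spaces. Their chambers differ even after permutation, since the long two-element subsets have a common index for the first vector and not for the second.

So regularity cannot be dropped for $n\in\{d,d+1\}$. For $n<d$ every length vector is trivially $d$-regular, and the same two vectors show that the conclusion fails when $4\leq n<d$. This is why \cite[Thm.~1.1]{Seven} has to be read with $n\geq d$, leaving aside the trivial cases $n\leq3$.
\end{remark}

\begin{thebibliography}{99}

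\bibitem{Br} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, New York, 1972.

\bibitem{FF} M.~Farber and V.~Fromm, \emph{The topology of spaces of polygons}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3097--3114.

\bibitem{FHS} M.~Farber, J.-C. Hausmann and D.~Sch\"utz, \emph{On the conjecture of Kevin Walker}, J. Topol. Anal. \textbf{1} (2009), 65--86; arXiv:0708.2995.

\bibitem{FS} M.~Farber and D.~Sch\"utz, \emph{Homology of planar polygon spaces}, Geom. Dedicata \textbf{125} (2007), 75--92.

\bibitem{FL} P.~Foth and G.~Lozano, \emph{The geometry of polygons in $\R^5$ and quaternions}, Geom. Dedicata \textbf{105} (2004), 209--229; arXiv:math/0202162.

\bibitem{Gu} J.~Gubeladze, \emph{The isomorphism problem for commutative monoid rings}, J. Pure Appl. Algebra \textbf{129} (1998), 35--65.

\bibitem{HK} J.-C. Hausmann and A.~Knutson, \emph{The cohomology ring of polygon spaces}, Ann. Inst. Fourier (Grenoble) \textbf{48} (1998), 281--321.

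\bibitem{Ka} G.~Kalai, \emph{Algebraic shifting}, Computational commutative algebra and combinatorics, Adv. Stud. Pure Math. \textbf{33}, Math. Soc. Japan, Tokyo, 2002, 121--163.

\bibitem{Sb} I.~J. Schoenberg, \emph{Linkages and distance geometry. I. Linkages}, Indag. Math. \textbf{31} (1969), 43--52.

\bibitem{Siso} D.~Sch\"utz, \emph{The isomorphism problem for planar polygon spaces}, J. Topol. \textbf{3} (2010), 713--742; arXiv:0906.4499.

\bibitem{Seven} D.~Sch\"utz, \emph{Intersection homology of linkage spaces}, J. Topol. Anal. \textbf{8} (2016), 25--58; arXiv:1306.4594. References are to the arXiv version.

\bibitem{Sodd} D.~Sch\"utz, \emph{Intersection homology of linkage spaces in odd-dimensional Euclidean space}, Algebr. Geom. Topol. \textbf{16} (2016), 483--508; arXiv:1407.4993.

\end{thebibliography}

\end{document}
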